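\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\E}{\operatorname{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\den}{\operatorname{den}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Sampling Cells Instead of Edges:\\ A Short Proof for Densest Subgraph in Dynamic Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esfandiari, Hajiaghayi and Woodruff \cite{EHW}, and independently McGregor et al.\ \cite{MTVV}, show that a $(1-\epsilon)$-approximate densest subgraph can be found in one pass over a stream of edge insertions and deletions, with $\tilde O(n)$ space and $\tilde O(1)$ update time. The difficult step in both proofs is to draw an almost uniform edge sample this quickly. The first proof uses min-wise independent hashing and fast multipoint evaluation, and the second builds on $\ell_0$-samplers.

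In this paper we give a short elementary proof that needs no such sample. We hash the edges into a table with about as many cells as there are edges, and keep the entire contents of a few cells chosen before the stream begins. The analysis consists of a Chernoff bound, a balls-in-bins estimate and Newton's identities. It also extends to the heavy subgraph problems of \cite{EHW}.
\end{abstract}

\section{Introduction}

We consider the densest subgraph problem in \emph{dynamic graph streams}. Such a stream starts from the empty graph on a known set $V$ of $n\ge 2$ vertices, and each update inserts an absent edge or deletes a present one. As usual, the stream does not depend on the random choices of the algorithm. Let $G=(V,E_G)$ be the final graph and let $m=|E_G|$. For a nonempty set $U\subseteq V$, let $e_G(U)$ be the number of edges with both ends in $U$, and write
\[
\den_G(U)=\frac{e_G(U)}{|U|},\qquad \opt(G)=\max_U \den_G(U).
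\]
The \emph{densest subgraph problem} asks for a set attaining $\opt(G)$. A word has $O(\log n)$ bits, and $\tilde O$ hides factors polynomial in $\log n$ and $1/\epsilon$.

Goldberg \cite{Gol} solves the offline problem with $O(\log n)$ maximum flow computations on networks of linear size, hence in polynomial time and linear space. Charikar \cite{Cha} shows that repeatedly deleting a vertex of minimum degree gives a $0.5$-approximation. In dynamic streams, Bhattacharya et al.\ \cite{BHNT} reach the ratio $0.5-\epsilon$ in $\tilde O(n)$ space, and $0.25-\epsilon$ when the update time must also be $\tilde O(1)$.

Esfandiari, Hajiaghayi and Woodruff \cite{EHW} raise the ratio to $1-\epsilon$. A Chernoff bound and a union bound show that $\tilde O(n)$ uniformly random edges preserve the densest subgraph (see also \cite{MPPTX}). The union bound ranges over exponentially many sets, so they produce the sample with an $\Omega(n)$-wise independent hash function. Their implementation relies on a theorem on min-wise independence, de-amortized multipoint polynomial evaluation, a tail bound for limited independence, a sparse recovery sketch and an $\ell_0$-estimator.

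McGregor, Tench, Vorotnikova and Vu \cite{MTVV} obtain the result independently. They simulate independent sampling by taking $O(\log n)$ random partitions of the edges and drawing a binomial number of edges, without replacement, from each small part. Later, Chakrabarti, McGregor and Wirth \cite[Section 6.2]{CMW} describe a leaner version of this sampler with a single partition. Both versions run several $\ell_0$-samplers \cite{JST} inside every part. Each of these in turn combines geometric subsampling, sparse recovery and Nisan's pseudorandom generator.

\subsection{Our Results}

We give a new proof of the main theorem of \cite{EHW}, their Theorem 1.1, in the following explicit form.

\begin{theorem}\label{thm:main}
For every $0<\epsilon<1$ there is a one-pass algorithm for dynamic graph streams that, with probability at least $1-1/n$, returns a set $U$ with $\den_G(U)\ge(1-\epsilon)\opt(G)$ and a $(1\pm\epsilon)$-estimate of $\opt(G)$. It uses $O(\epsilon^{-2}n\log^4 n)$ words of space, $O(\log^2 n)$ worst-case time per update, and polynomial time before and after the stream.
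\end{theorem}

The proof rests on the observation that edges may be sampled in small clumps. If we hash $m$ edges to about $m$ cells, every cell receives $O(\log n)$ edges. This one fact serves two purposes. First, sampling whole cells costs only a logarithmic factor in the Chernoff bound, whichever edges happen to share a cell. Second, a cell can be read off from $O(\log n)$ power sums, which are easy to maintain under deletions. We need only $\tilde O(n)$ cells, so we can choose them with full independence and store the choices.

Thus the hash function plays no part in the exponential union bound, and a polynomial of degree $O(\log n)$ suffices. There is no $\ell_0$-sampler, pseudorandom generator, min-wise independence or fast polynomial arithmetic, and no sampling distribution to simulate. The price is a sample larger than that of \cite{EHW} by a factor $O(\log n)$. Section~\ref{sec:DS} contains the whole proof.

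The remaining two sections show that the argument is as general as the original one. Following \cite{EHW}, consider a maximization problem whose solutions are subgraphs, divided into classes $Sol_G^1,\dots,Sol_G^l$. It is a \emph{$(\gamma,l)$-heavy subgraph problem} if there are positive weights $f_1,\dots,f_l$ such that, for every $G$ on $V$ and every $k$:
\begin{itemize}
\item \textbf{Local Linearity:} each $S\in Sol_G^k$ has value $f(S)=f_k|E_S|$.
\item \textbf{Hereditary Property:} $Sol_H^k=\{S\cap H: S\in Sol_G^k\}$ for each spanning subgraph $H$ of $G$.
\item \textbf{$\gamma$ Bound:} the optimum is at least $\gamma L_k f_k m/n$, where $L_k=\ln\max\{2,|Sol_G^k|\}$.
\end{itemize}
The maximum with $2$ is our addition. Without it, the bound says nothing about a class with a single solution.

\begin{theorem}\label{thm:general}
Let $Alg$ be an offline $\alpha$-approximation algorithm for a $(\gamma,l)$-heavy subgraph problem, and let $0<\epsilon<1$. There is a one-pass algorithm for dynamic graph streams that, with probability at least $1-1/n$, returns a number between $\alpha-\epsilon$ and $1+\epsilon$ times the optimum. Apart from one final call to $Alg$, it uses $O(\gamma^{-1}\epsilon^{-2}n\log(nl)\log^3 n)$ words. Its worst-case update time is $O(\log^2 n)$.
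\end{theorem}

We prove this in Section~\ref{sec:GF}. In Section~\ref{sec:App} we recover the two offline sampling theorems of \cite{EHW}.

The individual ingredients are known. The calculation in Lemma~\ref{lm:sample} is that of \cite{EHW,MTVV}, applied to cells. Hashing edges into groups to speed up updates comes from \cite{MTVV}. Polynomial hashing is due to Wegman and Carter \cite{WC}, and following a hash function by a table of independent random values goes back at least to Dietzfelbinger and Meyer auf der Heide \cite{DM}. Recovery from power sums is classical in coding theory, and Eppstein and Goodrich \cite{EG} use it for streams with deletions. Recently, Liu, Nguyen, Singer and Woodruff \cite{LNSW} choose vertex pairs before an insertion-only stream and record which of them appear, which works when $m=\Omega(n^2)$. Our contribution is to choose hash cells in advance and keep them whole. This works at every density and removes the need for an edge sampler.

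\section{Densest Subgraph}\label{sec:DS}

In this section we prove Theorem~\ref{thm:main}. We use the following standard form of the Chernoff bound. It follows from Bernstein's inequality \cite[Section 2.8]{BLM}, since the variance of $X$ is at most $b\E[X]\le b\mu$.

\begin{lemma}[Chernoff bound]\label{lm:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,b]$. For $\mu\ge\E[X]$ and $0<\eta\le1$,
\[
\Pr\big(|X-\E[X]|>\eta\mu\big)\le 2\exp\big(-\eta^2\mu/(3b)\big).
\]
\end{lemma}

Fix a prime $q$ with $n^2<q\le 2n^2$, and identify the vertex pairs with distinct elements of $\F_q=\{0,\dots,q-1\}$. Set
\[
b=\lceil 11\log_2 n\rceil,\qquad C=\lceil 96\,\epsilon^{-2}\,b\,n\ln n\rceil .
\]
We may assume $C\le n^2$, as otherwise we have room for the adjacency matrix.

The \emph{table of width $w$} consists of the cells $0,\dots,Cw-1$, arranged in $C$ rows of $w$ consecutive cells. Algorithm~\ref{alg:main} stores only one cell of each row. Since $m$ is not known in advance, it tries all powers of two as the width.

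\begin{algorithm}[ht]
\textbf{Input:} A dynamic graph stream with final graph $G$.

\textbf{Output:} A $(1-\epsilon)$-approximate densest subgraph, with probability at least $1-1/n$.

\begin{algorithmic}[1]
\STATE Choose a uniformly random polynomial $P$ of degree less than $b$ over $\F_q$. In the table of width $w$, the pair $x$ belongs to cell $P(x)\bmod Cw$.
\STATE For each power of two $w$ with $1\le w\le n^2$, \emph{mark} one cell in each row of the table of width $w$, uniformly and independently. Give each marked cell counters $s_0=\dots=s_{b-1}=0$ in $\F_q$.
\FOR{each insertion (deletion) of an edge $x$}
\STATE Update the edge count $m$.
\STATE In each table where the cell of $x$ is marked, add (subtract) $(1,x,\dots,x^{b-1})$ to (from) the counters of that cell.
\ENDFOR
\STATE Let $w\ge 1$ be the least power of two with $Cw\ge m$.
\STATE Recover the graph $H$ formed by the edges in the marked cells of this table, using Lemma~\ref{lm:newton}. Give up if one of these cells has $s_0\ge b$.
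\STATE Return a densest set $U$ of $H$ and the estimate $w\cdot\den_H(U)$.
\end{algorithmic}
\caption{Densest Subgraph by Sampling Cells}
\label{alg:main}
\end{algorithm}

The first lemma says that sampling light cells preserves all densities, however the edges are placed.

\begin{lemma}\label{lm:sample}
Suppose that $w=1$ or $Cw\le 2m$. Fix any placement of the edges of $G$ in the table of width $w$ with at most $b$ edges per cell. Mark one cell per row, uniformly and independently, and let $H$ consist of the edges in marked cells. With probability at least $1-3/n^3$,
\begin{equation}\label{eq:all}
|w\cdot\den_H(U)-\den_G(U)|\le\frac{\epsilon}{2}\opt(G)\qquad\text{for all nonempty }U\subseteq V.
\end{equation}
\end{lemma}

\begin{proof}
If $w=1$ then $H=G$, so assume $Cw\le 2m$. Fix $U$ and put $\mu=\opt(G)|U|/w$. The rows contribute independently to $e_H(U)$, each at most $b$. Every edge is kept with probability $1/w$, so $\E[e_H(U)]=e_G(U)/w\le\mu$. The set $U$ violates \eqref{eq:all} exactly when $e_H(U)$ is more than $\epsilon\mu/2$ away from its mean. Since $\opt(G)\ge\den_G(V)=m/n$, we have $\mu\ge C|U|/(2n)$. By Lemma~\ref{lm:chernoff}, a violation has probability at most
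\[
2\exp\Big(-\frac{\epsilon^2C|U|}{24\,b\,n}\Big)\le 2n^{-4|U|}.
\]
There are at most $n^j$ sets of size $j$, and $\sum_{j\ge1}2n^{-3j}=2/(n^3-1)\le 3/n^3$.
\end{proof}

The second lemma is all that we need from the hash function.

\begin{lemma}\label{lm:load}
Suppose that $Cw\ge m\ge 1$. With probability at least $1-n^{-9}$ over $P$, every cell of the table of width $w$ contains fewer than $b$ edges of $G$.
\end{lemma}

\begin{proof}
By interpolation, the values of $P$ at $b$ distinct points are independent and uniform in $\F_q$. An edge lands in a given cell with probability at most $\frac1{Cw}+\frac1q\le\frac2m$. Hence the probability that some $b$ edges share a cell is at most
\[
\binom mb\Big(\frac2m\Big)^{b-1}\le m\Big(\frac{2e}{b}\Big)^b\le n^2\,2^{-b}\le n^{-9},
\]
where we used $b\ge 11>4e$.
\end{proof}

The third lemma reads a light cell from its counters.

\begin{lemma}\label{lm:newton}
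Let $B\subseteq\F_q$ be a set of fewer than $b$ edges. Given $s_j=\sum_{x\in B}x^j$ for $0\le j<b$, we can find $B$ in polynomial time and $O(b)$ words of space.
\end{lemma}

\begin{proof}
Let $t=|B|$. Since $t<n^2<q$, the counter $s_0$ gives $t$, and $1,\dots,t$ are invertible in $\F_q$. Write $\prod_{x\in B}(z-x)=\sum_{j=0}^t a_jz^{t-j}$, with $a_0=1$. Newton's identities
\[
j\,a_j=-\sum_{i=1}^{j}s_i\,a_{j-i}\qquad(1\le j\le t)
\]
give $a_1,\dots,a_t$ in turn. We find the roots of this polynomial by trying every element of $\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $O(\log n)$ tables. For each we store an array indexed by the $C$ rows, holding the position and the $b$ counters of the marked cell. This takes $O(Cb\log n)=O(\epsilon^{-2}n\log^4n)$ words. An update evaluates $P$ by Horner's rule and, in each table, looks up one row and changes at most $b$ counters. This takes $O(\log^2n)$ time. The graph $H$ has at most $Cb$ edges, so we can recover it and run Goldberg's algorithm in polynomial time within the same space.

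For correctness, we may assume $m\ge1$. A deletion cancels the matching insertion, so the final counters of a marked cell are the power sums of the edges of $G$ in it, however full the cell was during the stream. The selected width $w$ is determined by $m$ and does not depend on the random choices. It satisfies $Cw\ge m$, and by minimality $w=1$ or $Cw<2m$.

Fix any $P$ for which the conclusion of Lemma~\ref{lm:load} holds. Then Lemma~\ref{lm:newton} recovers $H$ exactly. The marks are independent of $P$, so Lemma~\ref{lm:sample} applies. Altogether, $H$ is recovered and \eqref{eq:all} holds except with probability $n^{-9}+3n^{-3}\le1/n$. In that case, let $U$ be the returned set and let $U^*$ be a densest set of $G$. Then
\[
\den_G(U)\;\ge\; w\cdot\den_H(U)-\frac\epsilon2\opt(G)\;\ge\; w\cdot\den_H(U^*)-\frac\epsilon2\opt(G)\;\ge\;(1-\epsilon)\opt(G).
\]
Taking maxima in \eqref{eq:all} also shows that the estimate $w\cdot\opt(H)$ is within $\frac\epsilon2\opt(G)$ of $\opt(G)$.
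\end{proof}

\section{A General Family of Problems}\label{sec:GF}

We now fix a $(\gamma,l)$-heavy subgraph problem and write $\opt(G)$ for its optimum. Lemmas~\ref{lm:load} and~\ref{lm:newton} hold for any number $C$ of rows, so only the union bound has to change.

\begin{lemma}\label{lm:general}
Let $0<\beta<1$, and form $H$ as in Lemma~\ref{lm:sample}, but with $C\ge 24\,b\,n\log_2(4l/\beta)/(\gamma\epsilon^2)$ rows. With probability at least $1-\beta$,
\begin{equation}\label{eq:general}
|w\cdot f(S\cap H)-f(S)|\le\frac\epsilon2\opt(G)\qquad\text{for all solutions $S$ of $G$.}
\end{equation}
\end{lemma}

\begin{proof}
Again we may assume $Cw\le2m$. For $S\in Sol_G^k$, apply Lemma~\ref{lm:chernoff} to $X=|E_S\cap E_H|$ with $\eta=\epsilon/2$ and $\mu=\opt(G)/(f_kw)$. Local linearity gives $\E[X]=|E_S|/w\le\mu$, and the $\gamma$ bound gives $\mu\ge\gamma L_kC/(2n)$. As $f(S\cap H)=f_kX$, the solution $S$ violates \eqref{eq:general} with probability at most $2\exp(-L_k\log_2(4l/\beta))$. Class $k$ has at most $e^{L_k}$ solutions and $L_k\ge\ln2$, so it contains a violation with probability at most
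\[
2\exp\big(-L_k\log_2(2l/\beta)\big)\le\beta/l .
\]
Summing over the $l$ classes proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run Algorithm~\ref{alg:main} with the least $C$ allowed by Lemma~\ref{lm:general} for $\beta=1/(2n)$, and in the last step return $w\cdot f(Alg(H))$. As before, the space is $O(Cb\log n)$ words and the update time is $O(\log^2n)$. Except with probability $n^{-9}+\beta\le1/n$, the graph $H$ is recovered and \eqref{eq:general} holds. By the hereditary property, the solutions of $H$ are exactly the graphs $S\cap H$, so \eqref{eq:general} gives $|w\cdot\opt(H)-\opt(G)|\le\frac\epsilon2\opt(G)$. The theorem follows from $\alpha\opt(H)\le f(Alg(H))\le\opt(H)$.
\end{proof}

\section{Applications}\label{sec:App}

The calculations in Lemmas~\ref{lm:sample} and~\ref{lm:general} use only two facts about the sample. One is that $Cw\le2m$. The other is that, for each $F\subseteq E_G$, the number of sampled edges of $F$ has mean $|F|/w$ and obeys the bound of Lemma~\ref{lm:chernoff}. The two offline theorems of \cite{EHW} are the case $b=1$ and $w=m/C$.

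\subsection{Oracle Access}

Suppose that an oracle returns independent uniformly random edges of $G$. Let $H$ be the multigraph formed by $C=\lceil96\epsilon^{-2}n\ln n\rceil$ calls. Both facts hold, so \eqref{eq:all} holds with probability at least $1-1/n$. Charikar's algorithm applies to multigraphs, and in $\tilde O(n)$ time it finds a set $U$ with $\den_H(U)\ge\opt(H)/2$. By \eqref{eq:all}, $\den_G(U)\ge(0.5-\epsilon)\opt(G)$. This is Theorem 1.2 of \cite{EHW}.

\subsection{Sampling Without Replacement}

Let $H$ consist of $C<m$ edges drawn uniformly without replacement. Hoeffding \cite[Theorem 4]{Hoe} shows that the expectation of a continuous convex function of a sample sum is no larger without replacement than with it. Bernstein's inequality is proved by bounding $\E[e^{\lambda X}]$, so both facts hold here too. Now take $\beta=e^{-\delta}$ in Lemma~\ref{lm:general}. With probability at least $1-e^{-\delta}$, running $Alg$ on $O(n(\delta+\log(2l))/(\gamma\epsilon^2))$ uniformly sampled edges and scaling by $w$ gives a value between $\alpha-\epsilon$ and $1+\epsilon$ times the optimum. This recovers Theorem 1.3 of \cite{EHW}, with $\delta+\log(2l)$ in place of the factor $\delta\log l$.

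\end{document}
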